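# A short proof of the uniqueness of affine interval exchanges with central-stable slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trujillo proved that, for almost every interval exchange $T$ and every central-stable vector $\omega$, exactly one affine interval exchange with log-slope vector $\omega$ is semi-conjugate to $T$. We give a short proof. Two such maps define two conformal measures for $T$, and a single chain of inequalities shows that the positive or the negative part of their difference vanishes.

## 1. Introduction

Let $T=(\pi,\lambda)$ be an irreducible interval exchange transformation (IET) of $I=[0,1)$. It exchanges intervals $I_\alpha=[a_\alpha,b_\alpha)$ of lengths $\lambda_\alpha$, indexed by a finite alphabet $\mathcal A$.

An *affine* IET (AIET) $f=(\pi,\ell,\omega)$ is a bijection of $I$ that rearranges half-open intervals $J_\alpha$ of lengths $\ell_\alpha$ according to $\pi$, and is affine with slope $e^{\omega_\alpha}$ on $J_\alpha$. It is *semi-conjugate* to $T$ if there is a continuous non-decreasing map $h$ with $h(J_\alpha)=I_\alpha$ and $h\circ f=T\circ h$. The central-stable space $E_{cs}(T)$ of the Zorich cocycle is defined in §2.

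**Theorem (Trujillo [T, Theorem 1.1]).** *For almost every irreducible IET $T$ and every $\omega\in E_{cs}(T)$, there is exactly one AIET of $[0,1)$ with log-slope vector $\omega$ that is semi-conjugate to $T$.*

**Earlier work.** Marmi, Moussa and Yoccoz [MMY] proved existence when $\langle\omega,\lambda\rangle=0$ and suggested that uniqueness is typical. Cunha and Smania [CS] obtained uniqueness under a bounded combinatorics assumption.

The only proof of the Theorem that I know is Trujillo's. It renormalizes the affine maps, describes their length vectors by nested cones for a twisted Rauzy–Veech cocycle, and contracts these cones in Hilbert's projective metric. Uniform contraction comes from estimates on the entries of positive twisted matrices, together with the Bounded Central Condition, which is quoted from Trujillo and Ulcigrai [TU].

**What is new.** The contribution is the proof, and chiefly Lemma 1. That lemma replaces the renormalization of affine maps, the twisted cocycle, the cones, the positive matrices and the projective metric. No contraction estimate is needed.

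The Bounded Central Condition is not assumed either. Lemma 2 proves the recurrence we need in a few lines. Thus the uniqueness proof quotes no result about AIETs. Its one deep input is Forni's theorem on Lyapunov exponents, which is also background in [T] and [TU].

A supplement (§5) deals with endpoint conventions and reproves the existence statement and the conjugacy theorem of [TU]. As in [T], vectors $\omega\notin E_{cs}(T)$ are not treated.

**Credit for ideas.** Conformal measures were studied for circle maps by Douady and Yoccoz [DY], and their relation to AIETs is used in [BFKT]. Deducing uniqueness from comparability of measures is a classical device for Gibbs and conformal measures. Lemma 1 is an analogue of Masur's criterion [M]. The idea behind Lemma 2, bounding the cocycle on $E_{cs}$ at recurrence times, is due to [TU].

## 2. Classical facts about ordinary IETs

Throughout, $|\cdot|$ denotes the maximum norm of a vector or the length of an interval.

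**Minimality** [K, Vi]. Almost every $T$ satisfies *Keane's condition*: if $v\in(0,1)$ is an endpoint of some $TI_\alpha$, then none of $v,Tv,T^2v,\dots$ is an endpoint of any $I_\beta$. Such a $T$ has no periodic points, and finitely many forward iterates of any nondegenerate interval cover $I$. Hence
$$
L(T)=\min\{k:\ I_\alpha\cup TI_\alpha\cup\dots\cup T^{k-1}I_\alpha=I\ \text{ for every }\alpha\}
$$
is finite. It is measurable in $T$ and unchanged by rescaling.

**Towers** [Vi, Y2]. For such $T$, Zorich induction gives nested intervals $I^n=[0,|I^n|)$ with $|I^n|\to0$. The first return map $T_n$ to $I^n$ is an IET satisfying Keane's condition, with permutation $\pi_n$ and intervals $I^n_\alpha$.

Let $q^n_\alpha$ be the return time of $I^n_\alpha$. The *floors* $T^jI^n_\alpha$, for $\alpha\in\mathcal A$ and $0\le j<q^n_\alpha$, are intervals that partition $I$. These partitions refine $\{I_\beta\}$ and become finer as $n$ grows.

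The Zorich cocycle is the matrix $B_n(T)$ whose $(\alpha,\beta)$ entry counts the floors over $I^n_\alpha$ that lie in $I_\beta$. Write $\omega^n=B_n(T)\omega$. The *exponent* of $\omega$ is $\lim\frac1n\log|\omega^n|$. The spaces $E_s(T)$ and $E_{cs}(T)$ consist of the vectors with exponent $<0$ and $\le0$, respectively.

We use three standard theorems. In them, $H_\pi\subset\mathbb R^{\mathcal A}$ is the image of the antisymmetric intersection matrix $\Omega_\pi$.

* **Zorich** [Z]. The map sending $T$ to the rescaled $T_1$ preserves a probability measure equivalent to Lebesgue measure, and $\log\|B_1^{\pm1}\|$ is integrable for it. So Oseledets' theorem applies.
* **Veech** ([Ve]; in this form [Y2, Proposition 7.6]). The cocycle is trivial modulo $H_\pi$. That is, there are linear maps $\partial_\pi$ on $\mathbb R^{\mathcal A}$, with kernel $H_\pi$, such that $\partial_{\pi_n}B_n(T)=\partial_\pi$.
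* **Forni** [F]. For almost every $T$, no nonzero vector of $H_\pi$ has exponent zero.

## 3. Two lemmas

A finite Borel measure $\nu$ on $I$ is *conformal* for $(T,\omega)$ if
$$
\nu(TA)=e^{\omega_\alpha}\nu(A)\qquad\text{for all $\alpha$ and all Borel }A\subset I_\alpha. \tag{1}
$$
Applying (1) along a tower gives $\nu(T_nA)=e^{\omega^n_\alpha}\nu(A)$ for $A\subset I^n_\alpha$.

Call $(T,\omega)$ *recurrent* if $T$ satisfies Keane's condition and there is an integer $M$ such that
$$
|\omega^n|\le M\quad\text{and}\quad L(T_n)\le M
$$
for infinitely many $n$. Call these $n$ *good*.

**Lemma 1.** *A recurrent pair has at most one conformal probability measure.*

*Proof.* Let $\sigma$ be the difference of two such measures. It satisfies (1). Since $T$ is a bijection, so do its positive and negative parts
$$
\sigma^\pm(A)=\sup_{A'\subset A}\pm\sigma(A').
$$
Replacing $\sigma$ by $-\sigma$ if necessary, assume that $\sigma^+(I^n)\le\sigma^-(I^n)$ for infinitely many good $n$.

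For such $n$ and any $\alpha$, the sets $T_n^jI^n_\alpha$ with $0\le j<M$ cover $I^n$. Each application of $T_n$ multiplies $\sigma^-$-measure by at most $e^M$. So, with $C=Me^{M^2}$,
$$
\sigma^+(I^n_\alpha)\ \le\ \sigma^+(I^n)\ \le\ \sigma^-(I^n)\ \le\ C\,\sigma^-(I^n_\alpha).
$$
By (1), moving up a tower multiplies $\sigma^+$ and $\sigma^-$ by the same factor. Hence $\sigma^+(F)\le C\sigma^-(F)$ for every floor $F$ of level $n$.

The floors have length at most $|I^n|\to0$, so every open subset of $I$ is an increasing union of finite disjoint unions of such floors. Thus $\sigma^+\le C\sigma^-$ on open sets, and by regularity on all Borel sets. But $\sigma^+$ and $\sigma^-$ are mutually singular, so $\sigma^+=0$. Since $\sigma(I)=0$, we get $\sigma=0$. ∎

**Lemma 2.** *For almost every $T$ and every $\omega\in E_{cs}(T)$, the pair $(T,\omega)$ is recurrent.*

*Proof.* Let $S$ be the natural extension of the Zorich map. For almost every point $\xi$ of the extension, lying over $T=(\pi,\lambda)$, Oseledets' theorem gives a measurable splitting
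$$
E_{cs}(T)=E_s(T)\oplus E_c(\xi),\qquad B_n(T)E_c(\xi)=E_c(S^n\xi),
$$
where the nonzero vectors of $E_c(\xi)$ have exponent zero. By Forni's theorem, $\partial_\pi$ is injective on $E_c(\xi)$. So there is a finite measurable function $K\ge0$ with
$$
|v|\le K(\xi)\,|\partial_\pi v|\qquad\text{for all }v\in E_c(\xi).
$$

Apply Poincaré recurrence to the sets $\{K+L\le R\}$, $R\in\mathbb N$. For almost every $\xi$, it gives an $R$ and infinitely many $n$ with $K(S^n\xi)+L(T_n)\le R$. For these $n$ and any $\omega=\omega_s+\omega_c\in E_s(T)\oplus E_c(\xi)$, Veech's identity gives
$$
|\omega^n|\ \le\ |B_n\omega_s|+R\,|\partial_{\pi_n}B_n\omega_c|\ =\ |B_n\omega_s|+R\,|\partial_\pi\omega_c| .
$$
This is bounded, because $B_n\omega_s\to0$. Thus $(T,\omega)$ is recurrent for every $\omega\in E_{cs}(T)$. This conclusion involves only $T$ and holds for almost every $\xi$, so it holds for almost every $T$. ∎

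## 4. Proof of the Theorem

By Lemma 2 we may assume that $(T,\omega)$ is recurrent.

*Uniqueness.* Let $f=(\pi,\ell,\omega)$ be semi-conjugate to $T$ by $h$, and put $\nu(A)=\operatorname{Leb}(h^{-1}A)$. If $A\subset I_\alpha$, then $h^{-1}A\subset J_\alpha$ and $h^{-1}(TA)=f(h^{-1}A)$. So $\nu$ is a conformal probability measure. By Lemma 1 it does not depend on $f$. Neither do the lengths $\ell_\alpha=\nu(I_\alpha)$, and these determine $f$.

*Existence.* Summing over the towers gives
$$
\langle\omega,\lambda\rangle=\sum_\alpha\omega^n_\alpha\,|I^n_\alpha| .
$$
The right side tends to $0$ along good $n$, so $\langle\omega,\lambda\rangle=0$. As in [T], existence now follows from [MMY, Proposition 2.3]: if $T$ satisfies Keane's condition and $\langle\omega,\lambda\rangle=0$, then some AIET with log-slope vector $\omega$ has the same Rauzy path as $T$, and is therefore semi-conjugate to $T$. ∎

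## 5. Supplement: endpoints, conjugacy and existence

In this section $(T,\omega)$ is recurrent. Let $T_\alpha$ be the translation that agrees with $T$ on $I_\alpha$. Put $\varphi=\omega_\alpha$ on $I_\alpha$, and $\varphi_r=\sum_{i=0}^{r-1}\varphi\circ T^i$.

### 5.1. Endpoint conventions make no difference

In [MMY] and [T], the AIETs in question are also described as those with the same Rauzy path as $T$. The resulting semi-conjugacy [Y1, Proposition 7] is a continuous non-decreasing map $h:[0,1]\to[0,1]$ satisfying
$$
h(\overline{J_\alpha})=\overline{I_\alpha},\qquad h\circ f=T_\alpha\circ h\ \text{ on }J_\alpha. \tag{2}
$$
This is formally weaker than the definition in §1, since $h$ might collapse an interval onto an endpoint.

We show that *any $h$ satisfying (2) is injective*. Hence the definitions agree, and $f$ is in fact conjugate to $T$, which recovers [TU, Theorem 1].

Let $m(x)$ be the length of $h^{-1}(x)$. Then $\sum_x m(x)\le1$, and $m(Tx)\ge e^{\varphi(x)}m(x)$ whenever $x$ is not an endpoint of any $I_\alpha$. Suppose that $m(x)>0$ for some $x$.

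We may assume that the forward orbit of $x$ avoids the endpoints. Otherwise $m>0$ at an endpoint of some $I_\alpha$. Applying $f$ gives $m(v)>0$ at an endpoint $v$ of some $TI_\beta$. If $v\in\{0,1\}$, apply $f$ once more. By irreducibility we then have $v\in(0,1)$, and Keane's condition lets us take $x=v$.

For good $n$, write $x=T^jz$ with $z\in I^n_\alpha$ and $0\le j<q^n_\alpha$. Since $L(T_n)\le M$, we have $T_n^kz\in I^n_\alpha$ for some $1\le k\le M$. Write $T_n^kz=T^rz$. Then $x_n=T^rx$ lies in the same floor as $x$. Since $\varphi_j$ is constant on $I^n_\alpha$,
$$
\varphi_r(x)=\varphi_r(z)\ge-M^2,\qquad\text{so}\qquad m(x_n)\ge e^{-M^2}m(x).
$$
As $x_n\ne x$ and $x_n\to x$, infinitely many of these points are distinct. This contradicts $\sum m\le1$. ∎

### 5.2. Existence without [MMY]

For good $n$, let $r$ be the first return time of $0$ to $I^n$. Then $|\varphi_r(0)|\le M$, and $r\to\infty$ with $n$. In particular $\sum_{j\ge0}e^{\varphi_j(0)}=\infty$.

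Let $\nu_n$ be the probability measure proportional to $\sum_{j=0}^{r-1}e^{\varphi_j(0)}\delta_{T^j0}$. Shifting the index shows that $\nu_n$ satisfies (1) up to an error of at most
$$
(1+e^M)\Big/\sum_{j=0}^{r-1}e^{\varphi_j(0)}\ \longrightarrow\ 0 .
$$
By Helly's selection theorem, along a subsequence the limit $g(x)=\lim\nu_n[0,x)$ exists for every $x\in[0,1]$. We have $g(0)=0$ and $g(1)=1$. Moreover $g$ is strictly increasing: if the mass of an interval tended to zero, so would the mass of each of its iterates, and finitely many of these cover $I$.

Passing to the limit in (1) with $A=[a_\alpha,x)$ gives $g\circ T_\alpha=f_\alpha\circ g$ on $\overline{I_\alpha}$, where $f_\alpha$ is affine with slope $e^{\omega_\alpha}$. The maps $f_\alpha$ on $J_\alpha=[g(a_\alpha),g(b_\alpha))$ form an AIET $f$ with permutation $\pi$. The map $h(y)=\sup\{x:g(x)\le y\}$ is continuous, non-decreasing and satisfies (2). By §5.1 it conjugates $f$ to $T$. ∎

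## References

[BFKT] P. Berk, K. Frączek, Ł. Kotlewski, F. Trujillo, *On measures and semiconjugacies for affine interval exchange transformations*, arXiv:2511.05069.

[CS] K. Cunha, D. Smania, *Rigidity for piecewise smooth homeomorphisms on the circle*, Adv. Math. 250 (2014).

[DY] R. Douady, J.-C. Yoccoz, *Nombre de rotation des difféomorphismes du cercle et mesures automorphes*, Regul. Chaotic Dyn. 4 (1999).

[F] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).

[K] M. Keane, *Interval exchange transformations*, Math. Z. 141 (1975).

[M] H. Masur, *Hausdorff dimension of the set of nonergodic foliations of a quadratic differential*, Duke Math. J. 66 (1992).

[MMY] S. Marmi, P. Moussa, J.-C. Yoccoz, *Affine interval exchange maps with a wandering interval*, Proc. London Math. Soc. 100 (2010); arXiv:0805.4737.

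[T] F. Trujillo, *On the uniqueness of affine IETs semi-conjugated to IETs*, arXiv:2411.06419.

[TU] F. Trujillo, C. Ulcigrai, *Affine interval exchange maps with a singular conjugacy to an IET*, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2210.14202.

[Ve] W. A. Veech, *The metric theory of interval exchange transformations I*, Amer. J. Math. 106 (1984).

[Vi] M. Viana, *Ergodic theory of interval exchange maps*, Rev. Mat. Complut. 19 (2006).

[Y1] J.-C. Yoccoz, *Échanges d'intervalles*, Cours au Collège de France, 2005.

[Y2] J.-C. Yoccoz, *Interval exchange maps and translation surfaces*, Clay Math. Proc. 10 (2010).

[Z] A. Zorich, *Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents*, Ann. Inst. Fourier 46 (1996).
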